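\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\HB}{\overline{\mathbf{H}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PU}{\mathbf{PU}(2,1)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\title{Complex hyperbolic geometry of twist knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the complements of all but finitely many twist knots admit spherical CR uniformizations with unipotent boundary holonomy. More generally, this holds for the Dehn fillings of one cusp of the Whitehead link complement along all but finitely many slopes $r\geq -2/5$.
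\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of which $3$-manifolds bound complex hyperbolic orbifolds. A discrete group $\Gamma\subset\PU$ acts on the boundary sphere of the complex hyperbolic plane, and we denote its domain of discontinuity by $\Omega$. If the action on $\Omega$ is free, we call $\Gamma\backslash\Omega$ the \emph{manifold at infinity} of $\Gamma$, and we say that $\Gamma$ is a \emph{spherical CR uniformization} of that manifold.

The first hyperbolic example was the Whitehead link complement $W$, which was uniformized by Schwartz~\cite{Sc01} and later, in a different way, by Parker and Will~\cite{PW}. Deraux and Falbel~\cite{DF} uniformized the figure eight knot complement, and Deraux~\cite{De16} showed that their uniformization can be deformed. Complex hyperbolic triangle groups have since given further examples, see~\cite{De15,JWX,MX21,QA}.

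Infinite families have been obtained by Dehn filling. Schwartz's surgery theorem~\cite{Sc07} produces fillings close to his uniformization of $W$. Acosta proved a surgery theorem with weaker hypotheses, which does not give uniformizations~\cite{Ac16}. He then uniformized the fillings of one cusp of $W$ along all positive integer slopes~\cite{Ac19}. Ma and Xie~\cite{MX26} recently did the same for a sequence of integer fillings of the census manifold $s782$. Only the first manifold in Acosta's sequence is a knot complement, and it is the one studied in~\cite{DF}. As far as we know, no infinite family of hyperbolic knot complements has been uniformized.

Let $\mathfrak m,\mathfrak l$ be the standard meridian and longitude of one component of the Whitehead link, and let $W(k/m)$ be the filling along $k\mathfrak m+m\mathfrak l$. We choose the handedness of the link so that $W(1)$ is the figure eight knot complement. Our main result is the following.

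\begin{thm}\label{thm:main}
For all but finitely many rational numbers $r\geq-2/5$, the manifold $W(r)$ admits a spherical CR uniformization with unipotent boundary holonomy. If $r=k/m$ in lowest terms with $m>0$, the uniformizing group is isomorphic to
$$\langle\, a,b\ |\ a^3,\ b^3,\ (ab)^{n}\,\rangle,\qquad n=k+3m.$$
\end{thm}

Up to mirror image, the manifolds $W(\pm1/m)$ are the complements of the twist knots (see~\cite{Ro}). All nontrivial twist knots other than the trefoil are hyperbolic.

\begin{cor}
All but finitely many twist knot complements admit spherical CR uniformizations. In particular, infinitely many hyperbolic knot complements in $S^3$ do.
\end{cor}

The twist knot slopes accumulate at $0$. We will see that this limit corresponds to a uniformization of $W$ in which one cusp is screw parabolic with rotation angle $2\pi/3$. The two known uniformizations of $W$ have angles $0$ (Parker--Will) and $\arccos(-7/8)$ (Schwartz), so small deformations of them do not suffice. Parker and Will conjectured that they are joined by a curve of uniformizations of $W$, see~\cite[\S1.6]{PW}. We prove this for most of the range of angles.

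\begin{thm}\label{thm:arc}
For every $\vartheta\in[0,\arccos(-3/4)]$, the manifold $W$ is uniformized by a group isomorphic to $\Z_3*\Z_3$. The holonomy of one cusp is generated by a unipotent element, and that of the other by a parabolic element with rotation angle $\vartheta$.
\end{thm}

We do not reach Schwartz's end of the curve. Also, the finite set of exceptions in Theorem~\ref{thm:main} comes from a compactness argument, and we have not computed it.

Parker and Will observed that the Ford domain becomes very complicated along their curve, so we use a different domain. Given an element $U$, we compare the conjugates of the Hermitian form
$$z\mapsto-\Re\big(\overline{\tr U}\,\langle Uz,z\rangle\big),$$
in the way that a Dirichlet domain compares distances to the points of an orbit. The resulting faces need not lie on bisectors. The key point is an exact identity (Proposition~\ref{prop:identity}) that makes these forms convex across each edge of a triangulation, somewhat as in the construction of Epstein and Penner~\cite{EP}. It keeps the combinatorics of the domain constant, and all the computations can be done by hand. We identify the topology by continuity, starting from the results of~\cite{PW} and~\cite{Ac19}.

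\section{Basics of complex hyperbolic geometry}

We refer to~\cite{Go} for background. Let $J(z)=\langle z,z\rangle$ be a Hermitian form of signature $(2,1)$ on $\C^3$. We write $\HH$, $\partial\HH$ and $\HB$ for the subsets of the projective plane where $J<0$, $J=0$ and $J\leq0$ respectively. An inequality between Hermitian forms makes sense at a point of $\HB$.

A matrix in $\mathbf{SU}(2,1)$ with trace $\tau$ has characteristic polynomial $\lambda^3-\tau\lambda^2+\bar\tau\lambda-1$. This polynomial has a repeated root if and only if
\begin{equation}\label{eq:disc}
8\Re\tau^3=|\tau|^4+18|\tau|^2-27 .
\end{equation}
A \emph{real reflection} is an antilinear involution that preserves $J$. A Hermitian form that is invariant under a real reflection is positive definite as soon as it is so on the fixed vectors.

We will use the convergence property of discrete groups in the following form. If the elements $\gamma_i\in\Gamma$ are distinct, $z_*\in\HH$ and $z_i\to z\in\HH\cup\Omega$, then the Euclidean distance from $\gamma_iz_i$ to $\gamma_iz_*$ in the ball model tends to $0$.

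Finally, let $I_1,I_2,I_3$ be involutions in complex lines such that $S=I_2I_1$ and $T=I_1I_3$ have order three and $ST$ is unipotent. These $(3,3,\infty)$-triangle groups form a one-parameter family, and $\tr(ST^{-1})$ determines them up to isometry~\cite{PW}.

\begin{thm}\label{thm:known}
The manifold at infinity of $\langle S,T\rangle$ is
\begin{enumerate}
\item $W$, if $\tr(ST^{-1})=3$ (Parker and Will~\cite{PW});
\item $W(n-3)$, if $\tr(ST^{-1})=1+2\cos(2\pi/n)$ with $n\geq4$ (Acosta~\cite{Ac19}).
\end{enumerate}
\end{thm}

\section{A family of representations}

\subsection{Generators}

Our groups belong to the slice studied in~\cite{PW}. We describe them by means of a real reflection, in the spirit of Will's bending construction~\cite{Wi}. For $|\alpha|<\pi/2$ and $0<|\beta|<\pi/2$, set
$$\theta=e^{i\alpha/3},\qquad \varepsilon=-e^{2i\beta},\qquad g=2\cos\beta,\qquad c=2g\cos\alpha .$$
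In coordinates $(z_0,z_1,z_2)$, with indices mod $3$, we write
$$P_i=\theta z_{i+1}\bar z_{i+2},\qquad d_1=z_1+\bar\theta^2z_0,\qquad d_2=z_2+\theta^2z_0 .$$
The form
$$J=-\frac{\Re(P_0+P_1+P_2)}{\cos\alpha}=|z_0|^2-\frac{\Re(\theta d_1\bar d_2)}{\cos\alpha}$$
has signature $(2,1)$. It is preserved by
$$a:(z_0,z_1,z_2)\mapsto(z_2,z_0,z_1),\qquad \iota:(z_0,d_1,d_2)\mapsto(\bar z_0,\varepsilon\bar d_2,\varepsilon\bar d_1).$$
The map $a$ has order three and has no fixed point on $\partial\HH$, and $\iota$ is a real reflection. We put
$$\iota_0=\iota,\quad \iota_1=a\iota a^{-1},\quad b=\iota a^{-1}\iota,\quad h=a\iota,$$
$$U=ab=\iota_1\iota_0,\qquad V=ab^{-1}=h^2,\qquad \Gamma=\langle a,b\rangle\subset\PU .$$

The map $h$ fixes the boundary point $q_0=(0,0,1)$, and $V$ fixes this vector. The linear form $d_1$ is proportional to $\langle\cdot,q_0\rangle$, and
\begin{equation}\label{eq:V}
d_1\circ V=d_1,\qquad z_0\circ V=z_0+\theta^2(1-\bar\varepsilon)d_1 .
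\end{equation}
So $V$ is unipotent, and it is a non-vertical Heisenberg translation. Writing $e=\bar\varepsilon-1=-ge^{-i\beta}$, we have
\begin{equation}\label{eq:U}
U=\begin{pmatrix} g^2\theta^4-\bar e\bar\theta^2&1&-e\theta^2\\ e\theta^2&0&\bar\varepsilon\\ \varepsilon+g^2&0&-e\bar\theta^2\end{pmatrix},\qquad \tau:=\tr U=gc\,\theta .
\end{equation}
Since $\varepsilon+g^2\neq0$, the vector $(0,1,0)$ is cyclic. Hence every eigenspace of $U$ is a line.

\begin{lem}\label{lem:triangle}
If $\alpha=0$, then $\Gamma$ is one of the groups $\langle S,T\rangle$ of Theorem~\ref{thm:known}, with $S=a$, $T=b^{-1}$ and $ST^{-1}=U$.
\end{lem}

\begin{proof}
The map $I_1$ that exchanges $z_1$ and $z_2$ is an involution in a complex line. It inverts $a$ and commutes with $\iota$, so it also inverts $b$. Take $I_2=aI_1$ and $I_3=I_1b^{-1}$, which are conjugates of $I_1$.
\end{proof}

\subsection{Parameters}

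We prescribe the eigenvalues of $U$ to be
$$\lambda_0=e^{2i(\eta-\xi)/3},\qquad\lambda_1=\lambda_0e^{2i\xi},\qquad\lambda_2=\lambda_0e^{-2i\eta},$$
where $t=(\xi,\eta)$ ranges over the convex set
$$\T=\{0\leq\xi\leq\eta\leq\eta_0,\ \ \xi\leq\xi_0\},\qquad \eta_0=\arccos\sqrt{1/8}.$$
The constant $\xi_0\in(0,\pi/10]$ will be decreased finitely many times.

Write $X=|\tau|^2=g^2c^2$. On the arc $\xi=0$ we have $X=1+8\cos^2\eta\in[2,9]$. By~\eqref{eq:disc}, $8\Re\tau^3$ is then equal to $Q=X^2+18X-27>0$, so $|\arg\tau|<\pi/6$ along the arc. The equation $\tau=gc\,\theta$ is solved there by $\alpha=3\arg\tau$, with
\begin{equation}\label{eq:arc}
\cos\alpha=\frac{Q}{8X^{3/2}},\qquad g^2=\frac{4X^2}{Q}\in\Big[1,\frac32\Big],\qquad c^2=\frac{Q}{4X}\geq\frac{13}8 .
\end{equation}
For $\xi_0$ small, we therefore get smooth functions $\alpha(t)$ and $\beta(t)>0$ on $\T$ that realize the prescribed eigenvalues.

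If $\xi=0$, then $U$ is parabolic with rotation angle $2\eta$, and we denote its fixed point by $p$. If $\xi>0$, then $U$ is regular elliptic, and \emph{its negative eigenvector has eigenvalue $\lambda_0$}. By connectedness it is enough to check this when $\xi=\eta$, in which case $\alpha=0$ and $\lambda_0=1$. The projection onto the corresponding eigenspace is then $\mathrm{pr}=(U+U^{-1}+1-\tau)/(3-\tau)$. For $z=(1,0,0)$, equation~\eqref{eq:U} gives $\langle \mathrm{pr}(z),z\rangle=-1/(3-\tau)<0$, as required.

\subsection{A height function}

We will measure progress along the orbits of $U$ by projecting from an eigenvector (compare the visual spheres used in~\cite{Ac19}). Let $\mathcal P$ be the plane of linear forms that vanish on the $\lambda_2$-eigenvector. Call a linear form $\ell$ \emph{real} if $\ell\circ\iota=\bar\ell$. Since $\iota U\iota=U^{-1}$, the plane $\mathcal P$ is spanned by real forms. Precomposition with $e^{-i\xi}\bar\lambda_0U$ acts on it as $\cos\xi+iN$, where $N\neq0$ is real and $N^2=\sin^2\xi$.

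Choose a real form $y'\in\mathcal P$, depending smoothly on $t$, such that $y'$ and $y=Ny'$ are independent. The forms $y_\pm=y\pm y'\sin\xi$ are eigenforms of $U$, with eigenvalues $\lambda_1$ and $\lambda_0$ respectively. We define
$$\Theta=\frac1\xi\arg\frac{y_+}{y_-}\quad\text{if }\xi>0,\qquad\qquad \Theta=2\Im\frac{y'}{y}\quad\text{if }\xi=0 .$$
Then $\Theta\circ U=\Theta+2$.

For $\xi>0$, the form $y_-$ has no zero on $\HB$, and $\Theta$ is defined modulo $2\pi/\xi$ away from the complex line $y_+=0$. As $\xi\to0$, its principal branch converges to the second formula wherever $y\neq0$.

For $\xi=0$, the function $\Theta$ is defined on $\HB\setminus\{p\}$. It is equal to $\Im\Phi$ for any function $\Phi=\ell/y$, with $\ell$ linear, such that
\begin{equation}\label{eq:Phi}
\Phi\circ U=\Phi+2i,\qquad \Phi\circ\iota=\overline{\Phi}.
\end{equation}
Indeed, two such functions differ by a real constant.

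\section{A Dirichlet type domain for $\Gamma$}

\subsection{Definition and symmetry}

Let the abstract group $\widehat G=\langle a,\iota\,|\,a^3,\iota^2\rangle$ act on the Farey tessellation $K$ as follows. The element $a$ rotates a triangle with vertices $o$, $v_1=ao$ and $v_0=a^{-1}o$, and $\iota$ is the reflection in the side $ov_0$. This action is simply transitive on pairs formed by a triangle and one of its sides. The subgroup $G=\langle a,b\rangle\simeq\Z_3*\Z_3$ is transitive on vertices. The stabilizers of $o$ in $\widehat G$ and $G$ are $\langle\iota_0,\iota_1\rangle$ and $\langle U\rangle$. We number the neighbors $v_j$ of $o$ consecutively, so that $\iota_0v_j=v_{-j}$, $\iota_1v_j=v_{2-j}$ and $Uv_j=v_{j+2}$.

Both $\iota_0$ and $\iota_1$ invert $U$, so they preserve the Hermitian form
$$f(z)=-\frac2g\Re\big(\bar\theta\langle Uz,z\rangle\big).$$
We can therefore attach a form $f_{\gamma o}=f\circ\gamma^{-1}$ to each vertex of $K$. We set
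$$E_v=\{z\in\HB:\ f_v(z)\leq f_w(z)\text{ for every neighbor $w$ of }v\},\qquad E=E_o,$$
$$u_j=f_{v_j}-f,\qquad B_j=\{z\in\HB:\ u_j(z)\leq0\}.$$
In the same way, we attach the $\iota$-invariant form $|z_0|^2$ to the edge $ov_0$ and transport it by $\widehat G$. We write $|\ell_j|^2$ for the form attached to $ov_j$, so that $\ell_0=z_0$ and $\ell_1=z_1$. The form
$$\delta_j=c\,\big(3|\ell_j|^2-J\big)$$
is nonnegative on $\HB$, and it vanishes there exactly on the $\C$-circle $\ell_j=J=0$.

The following identity is the basis of the whole construction. It is proved in section~\ref{sec:id}.

\begin{prop}\label{prop:identity}
For every $j$ we have $u_{j-1}+u_{j+1}=u_j+\delta_j$. Consequently,
$$u_j+u_{j+3}=\delta_{j+1}+\delta_{j+2}.$$
\end{prop}

\subsection{Vertices of $E$}

Let $q_j$ be the common zero of $\ell_j$ and $\ell_{j+1}$. These points form the orbit of $q_0$ under $\langle\iota_0,\iota_1\rangle$, and $q_{-1}=(0,1,0)$ is sent to $q_0$ by $a$. We call the points $q_j$, together with $p$ when $\xi=0$, the \emph{ideal vertices} of $E$.

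The vertices $h^{-2}o,\ h^{-1}o,\ ho,\ h^2o$ are $v_{-1},\ v_0,\ v_1,\ v_2$. Put $F_i=f_{h^io}$, and let $E'_i\subset\HB$ be the set where $F_i\leq F_k$ for all $k\in\Z$. All the $F_i$ take the same value at $q_0$.

\begin{lem}\label{lem:strip}
The sets $E_i'=h^iE'_0$ form a locally finite cover of $\HB\setminus\{q_0\}$, and $E_0'$ is defined by the four inequalities $u_{-1},u_0,u_1,u_2\geq0$.
\end{lem}

\begin{proof}
Let $D_i=F_{i+1}-F_{i-1}$. By Proposition~\ref{prop:identity}, on $\HB$ we have
$$D_i-D_{i-1}=\delta_0\circ h^{-i}\geq3c\,|z_0\circ h^{-i}|^2 .$$
By~\eqref{eq:V}, the right hand side tends to infinity with $|i|$, locally uniformly away from $q_0$. So $D_i$ is nondecreasing in $i$, and it tends locally uniformly to $\pm\infty$ as $i\to\pm\infty$. This proves the first claim. If $F_2\geq F_0$, monotonicity gives $F_{i+2}\geq F_i$ for all $i\geq0$. The same argument works for negative indices, and the second claim follows.
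\end{proof}

\subsection{Combinatorics of $E$}

\begin{prop}\label{prop:sep}
If $\xi_0$ is small enough, the following hold for every $t\in\T$.
\begin{enumerate}
\item On $B_j$ we have $y_+y_-\neq0$, and a continuous branch of $\Theta$ satisfies $|\Theta-j|<7/2$.
\item $B_j\cap B_k=\emptyset$ if $|j-k|$ is $4$, $5$ or $6$.
\item $B_j\cap B_{j+3}=\{q_{j+1}\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (3) follows from Proposition~\ref{prop:identity}, together with the fact that $u_{-1},\dots,u_2$ vanish at $q_0$.

By $U$-invariance, parts (1) and (2) only need to be checked for $j=0,1$. They are then open conditions on $t$, because $\HB$ is compact. So it is enough to prove them on the compact arc $\xi=0$. This is done in the appendix. In section~\ref{sec:near} we show that $u_j+u_k+2cJ$ is positive definite for $4\leq|j-k|\leq6$, which gives (2). In section~\ref{sec:height} we show that $p\notin B_j$ and that $|\Theta-j|\leq\sqrt{12}$ on $B_j$, which gives (1).
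\end{proof}

We define the \emph{faces}
$$b_j=\{z\in\HB:\ u_j=0,\ u_{j-1}\geq0,\ u_{j+1}\geq0\}.$$
In other words, $b_j$ is the set where the forms at the two ends of the edge $ov_j$ are equal, and are no larger than the forms at the two opposite vertices. This description depends only on the edge, so $a(b_0)=b_1$.

\begin{lem}\label{lem:faces}
If $2\leq|k-j|\leq6$, then $u_k\geq0$ on $b_j$, and equality can only occur at the points $q_i$.
\end{lem}

\begin{proof}
For $|k-j|\geq3$, this follows from Proposition~\ref{prop:sep}. By symmetry, the only remaining case is $j=-1$, $k=1$. On $b_{-1}$ we have $u_1=u_0+\delta_0\geq0$, and equality forces $u_0=z_0=J=0$. When $z_0=0$, the form $J$ is a nonzero multiple of $\Re P_0$, and $u_0=4\sin\beta\,\Im P_0$ by~\eqref{eq:uhat} below. Hence $z_1z_2=0$, and the point is $q_0$ or $q_{-1}$.
\end{proof}

\section{The Poincar\'e polyhedron theorem for $E$}

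We call $t\in\T$ \emph{admissible} in the following two cases:
\begin{itemize}
\item $\xi=0$, in which case we set $n=\infty$;
\item $t=(\pi/n,\pi m/n)$ for coprime positive integers $m,n$.
\end{itemize}
In the second case, $U$ has order $n\geq10$ in $\PU$, and $\langle U\rangle$ acts freely on $\partial\HH$. We then add the relation $U^n=1$ to $\widehat G$ and $G$. We also replace $K$ by the tessellation of the hyperbolic plane by equilateral triangles with angles $\pi/n$, and read the indices $j$ mod $2n$.

For admissible $t$, Proposition~\ref{prop:sep} shows that $B_j$ and $B_k$ are disjoint whenever $j$ and $k$ are at distance at least $4$. For $n=\infty$, it also shows that the $B_j$ are locally finite in $\HB\setminus\{p\}$. By Lemma~\ref{lem:faces}, $E\cap B_j=b_j$.

\begin{thm}\label{thm:poincare}
For admissible $t$, the group $\Gamma$ is discrete and isomorphic to $G$, and it acts freely on $\Omega$. The manifold $\Gamma\backslash\Omega$ is obtained from $E\cap\partial\HH$ by removing the ideal vertices, dividing by $\langle U\rangle$, and gluing $b_0$ to $b_1$ by $a$.
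\end{thm}

Since we have no information about the topology of the faces, we give a direct proof.

\subsection{Local tiling}\label{sec:local}

Let $z\in E_v$. Denote by $\Pi(z,v)$ the set of vertices that can be reached from $v$ by an edge path along which $f_w(z)$ is constant. The face attached to an edge lies in the cells at both of its ends, so $z\in E_w$ for every $w\in\Pi(z,v)$. Up to the action of $\widehat G$, there are three cases.

\smallskip\noindent
(a) \emph{$(z,v)=(q_0,o)$.} The forms $u_j$ that vanish at $q_0$ are exactly $u_{-1},\dots,u_2$. So $\Pi=\{h^io:i\in\Z\}$, and $E$ coincides with $E_0'$ near $q_0$. By Lemma~\ref{lem:strip}, the cells of $\Pi$ cover $\HB$, except for a subset of $\langle h\rangle L$, where $L$ is compact in $\HB\setminus\{q_0\}$.

\smallskip\noindent
(b) \emph{$(z,v)=(p,o)$.} Here $\Pi=\{o\}$, and $E$ contains the complement of $\langle U\rangle(B_0\cup B_1)$.

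\smallskip\noindent
(c) \emph{$z$ is not an ideal vertex of $E_v$.} By (a) and (b), $z$ is not an ideal vertex of any cell of $\Pi$. By Lemma~\ref{lem:faces}, $\Pi$ is then a vertex, an edge or a triangle of $K$. Near $z$, the cell $E_w$ with $w\in\Pi$ is the set where $f_w$ is the smallest of the forms attached to $\Pi$. So these cells cover a neighborhood of $z$ in $\HB$.

\smallskip
In cases (a) and (b), the cells of $\Pi$ cover a horoball based at $z$.

\subsection{Global tiling}

\begin{lem}\label{lem:cover}
The cells $E_v$ cover $\HH$.
\end{lem}

\begin{proof}
Their union meets $\HH$, by (a). So it is enough to find $\epsilon>0$ such that the union contains the $\epsilon$-ball around each point of $E\cap\HH$. This is clear for points at distance more than $1$ from all the $B_j$. Modulo $U$, the remaining points lie in a compact set, which avoids $p$ if $n=\infty$.

If there were no such $\epsilon$, we would get points $z_i\in E\cap\HH$ converging to a point $z\neq p$, around which balls of radius tending to $0$ are not covered. Case (c) is impossible for $z$, so we may assume that $z=q_0$ and $z_i\in E_0'$. The $1$-neighborhood of $\langle h\rangle L$ is contained in $\langle h\rangle L'$ for some compact set $L'\subset\HB\setminus\{q_0\}$. By local finiteness, $\langle h\rangle L'\cap E'_0$ stays away from $q_0$. So the unit ball around $z_i$ is covered for large $i$, which is a contradiction.
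\end{proof}

We call $z\in\HH$ \emph{generic} if $f_v(z)\neq f_w(z)$ for all adjacent vertices $v,w$. Generic points are dense, since $u_0\neq0$.

\begin{lem}\label{lem:unique}
A generic point lies in only one cell.
\end{lem}

\begin{proof}
Fix a generic point $z$. The \emph{lower link} of a vertex $v$ is the subcomplex of its link spanned by the neighbors $w$ with $f_w(z)<f_v(z)$. Two indices $j$ with $u_j(z)<0$ are at distance at most $2$, and $u_j\leq u_{j-1}+u_{j+1}$. So every lower link is either empty or a path with at most three vertices.

Any two vertices of $K$ lie in a convex polygon $Y$ that is a finite union of tiles. By convexity, the intersection of a lower link with $Y$ is again empty or a path. We now count each simplex of $Y$ at its highest vertex, as in~\cite{Ba}. This gives
$$1=\chi(Y)=\sum_{v\in Y}\big(1-\chi(\text{lower link of $v$ in }Y)\big).$$
So exactly one vertex of $Y$ has an empty lower link in $Y$. Every $v\in Y$ with $z\in E_v$ has this property.
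\end{proof}

\subsection{Proof of Theorem~\ref{thm:poincare}}

Let $(z,v)$ be as in case (c). Choose a neighborhood $O$ of $z$ on which the local description given there holds, and on which all the other inequalities defining the cells of $\Pi=\Pi(z,v)$ are strict. We claim that no other cell meets $O$. Suppose that $z'\in O\cap E_w$ with $w\notin\Pi$. Then $\Pi(z',w)$ is disjoint from $\Pi$. By section~\ref{sec:local}, its cells cover a nonempty open subset of $O\cap\HH$. This contradicts Lemma~\ref{lem:unique}.

Let $\Omega'\subset\partial\HH$ be the set of boundary points that occur in case (c). We have shown that $\HH\cup\Omega'$ is open in $\HB$, that it contains no ideal vertex of any cell, and that the cells are locally finite in it. Since $\langle U\rangle$ acts faithfully and properly on the complement of $p$ (on all of $\HB$ if $n<\infty$), so does $G$ on $\HH\cup\Omega'$. Thus $\Gamma\simeq G$ is discrete, and $\Omega'\subset\Omega$.

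The stabilizer of a point of $\Omega'$ preserves a simplex $\Pi$. It is therefore conjugate into $\langle U\rangle$, $\langle a\rangle$ or $\langle b\rangle$, and so it is trivial. If $z$ and $\gamma z$ both lie in $E\cap\Omega'$, then $\gamma^{-1}o\in\Pi(z,o)$. This gives the stated description of $\Gamma\backslash\Omega'$.

It remains to prove that $\Omega\subset\Omega'$. Let $z\in\Omega$. Choose $z_i\in\HH$ tending to $z$, and $\gamma_i\in\Gamma$ with $\gamma_iz_i\in E$. If a subsequence of $\gamma_iz_i$ converges in $\HH\cup\Omega'$ modulo $U$, then $z\in\Omega'$, because $\Gamma$ acts properly on $\HH\cup\Omega$.

Otherwise, after passing to a subsequence and changing the $\gamma_i$, we may assume that $\gamma_iz_i$ leaves every compact subset of $C\backslash(\HB\setminus\{q\})$, where $(q,C)$ is $(p,\langle U\rangle)$ or $(q_0,\langle V\rangle)$. Fix a generic point $z_*$. Its orbit meets each cell in a single orbit of the stabilizer of that cell, and such an orbit can accumulate only at the fixed point of that stabilizer. So by (a) and (b), $\Gamma z_*$ is relatively compact in $C\backslash(\HB\setminus\{q\})$. After multiplying the $\gamma_i$ by elements of $C$, we get $\gamma_iz_i\to q$, while $\gamma_iz_*$ stays away from $q$. By the convergence property, the $\gamma_i$ take only finitely many values. Then $z\in\Gamma q$ is a limit point, which is a contradiction.\qed

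\section{The manifold at infinity}

We compare the manifolds for different admissible parameters by interpolating between them. For $t\in\T$, let $S_t$ be the set of pairs $(z,s)$, where $z\in\partial\HH$ satisfies $y_+y_-\neq0$ and $s$ is a value of $\Theta(z)$. For $\xi=0$, this is $\partial\HH\setminus\{p\}$. For $\xi>0$, it is the universal cover of the complement of the $\C$-circle $\mathcal C=\{y_+=0\}$. The $S_t$ form a smooth family, even at $\xi=0$, because they are defined by
$$\xi^{-1}\Im(e^{-i\xi s}y_+\bar y_-)=0,\qquad \Re(e^{-i\xi s}y_+\bar y_-)>0 .$$

The flow $\exp(r\log U)$, defined using the principal logarithm, lifts to $S_t$ and adds $2r$ to $s$. Its cross section $\Sigma_t=\{s=0\}$ is diffeomorphic to $\R^2$. Indeed, it is half of a spinal sphere for $\xi>0$, and it is an affine plane in Heisenberg coordinates for $\xi=0$ (see~\eqref{eq:theta}). Thus
$$Y_t=\langle U\rangle\backslash S_t\simeq\Sigma_t\times S^1 .$$
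On the boundary of a solid torus $\Delta\times S^1\subset Y_t$, where $\Delta$ is a disk, we let $\varphi$ be the class of a flow line and $\kappa$ the class of $\partial\Delta$.

\begin{prop}\label{prop:N}
There is a compact manifold $\mathcal N$ bounded by two tori, and a basis $\varphi,\kappa$ for the homology of the first torus, with the following properties.
\begin{enumerate}
\item If $\xi=0$, then $\Gamma\backslash\Omega$ is the interior of $\mathcal N$, and the first torus has holonomy $\langle U\rangle$.
\item If $t=(\pi/n,\pi m/n)$ is admissible, then $\Gamma\backslash\Omega$ is the interior of the Dehn filling of $\mathcal N$ along $n\varphi-m\kappa$.
\end{enumerate}
In both cases the second torus has holonomy $\langle V\rangle$.
\end{prop}

\begin{proof}
Let $t\in\T$ be arbitrary. We lift $B_j\cap\partial\HH$ to $\widetilde B_j\subset S_t$ by requiring that $|s-j|<7/2$. By Proposition~\ref{prop:sep}, $\widetilde B_j\cap\widetilde B_k=\emptyset$ for $|j-k|\geq4$. Let $\widetilde E\subset S_t$ be the set where $u_j(z)\geq0$ for every $j$ with $|s-j|<7/2$. Since $2\pi/\xi\geq20$, Lemma~\ref{lem:faces} shows that $\widetilde E\cap\widetilde B_j$ is a copy of $b_j\cap\partial\HH$. We remove from these faces the points $q_i$, divide by $\langle U\rangle$, and glue $b_0$ to $b_1$ by $a$. Call the resulting space $M_t$.

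The gluing is a closed relation whose classes have at most three points. As in case (c) of section~\ref{sec:local}, the one, two or three pieces around a point fit together to form an open subset of $\partial\HH$. This description persists for nearby parameters. So $M_t$ is a manifold, and the union of the $M_t$ over a segment in $\T$ is a manifold that submerses onto the segment.

The manifold $M_t$ has two ends. The first is the end of $Y_t$, because the $\widetilde B_j$ have compact image in $Y_t$. The second comes from $q_0$ and $q_{-1}$. Near these two points, $\widetilde E$ coincides with $E_0'$ and $a^{-1}E_1'$ respectively. The face identifications there are those of the fundamental domain $E'_0\cup E'_1$ for $\langle V\rangle$ (note that $V=Ua^{-1}U=aU^{-1}a$). So the second end is the end of
$$Y_t'=\langle V\rangle\backslash(\partial\HH\setminus\{q_0\})\simeq\R^2\times S^1 .$$
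Both descriptions are locally uniform in $t$.

Near a given parameter, choose smooth families of large solid tori of the form (disk)$\,\times S^1$ in $Y_t$ and $Y_t'$. Removing their exteriors from $M_t$ leaves a compact manifold $\mathcal N_t$. By the Schoenflies theorem, these exteriors are open collars. So $M_t$ is diffeomorphic to the interior of $\mathcal N_t$, and the marked manifold $(\mathcal N_t,\varphi,\kappa)$ does not depend on the choice of the disks. By Ehresmann's fibration theorem, it is locally constant along segments, hence constant on $\T$. We call it $(\mathcal N,\varphi,\kappa)$. Part (1) now follows from Theorem~\ref{thm:poincare}.

In case (2), we have $Y_t=\langle U\rangle\backslash(\partial\HH\setminus\mathcal C)$, and $\mathcal C$ lies in the interior of $E$. By Theorem~\ref{thm:poincare}, $\Gamma\backslash\Omega$ is the union of $M_t$ and the circle $\langle U\rangle\backslash\mathcal C$. In ball coordinates that diagonalize $U$, we have $\mathcal C=\{w_1=0\}$ and $\Sigma_t=\{w_1>0\}$, and the flow is
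$$(w_1,w_2)\mapsto(e^{2\pi ir/n}w_1,\ e^{-2\pi imr/n}w_2).$$
Orient $\kappa$ so that $\arg w_2$ decreases along it. This choice is consistent over the connected set $\xi>0$. Then $n\varphi-m\kappa$ lifts to a loop on which $w_2$ is constant and $w_1$ turns once. This loop is a meridian of $\mathcal C$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arc}]
At $t=(0,0)$ we have $\alpha=0$ and $\tau=3$. By Lemma~\ref{lem:triangle} and Theorem~\ref{thm:known}(1), the interior of $\mathcal N$ is $W$. Now apply Theorem~\ref{thm:poincare} and Proposition~\ref{prop:N}(1) with $\eta=\vartheta/2$, noting that $\cos2\eta_0=-3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first identify $\varphi$ and $\kappa$. At $t=(\pi/n,\pi/n)$ we have $\alpha=0$ and $\tau=1+2\cos(2\pi/n)$. By Theorem~\ref{thm:known}(2), the filling of $W$ along $n\varphi-\kappa$ is homeomorphic to $W(n-3)$ for all large $n$.

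For large $n$, the core of each of these two fillings is its unique shortest closed geodesic, by Thurston's Dehn surgery theorem~\cite{Th}. By Mostow--Prasad rigidity, some self-homeomorphism of $W$ therefore takes the slope $n\varphi-\kappa$ to the slope $(n-3)\mathfrak m+\mathfrak l$. The mapping class group of $W$ is finite, so a single homeomorphism works for infinitely many $n$. After applying it, and changing the signs of both $\varphi$ and $\kappa$ if necessary, we get $\varphi=\mathfrak m$ and $\kappa=3\mathfrak m-\mathfrak l$. Hence
$$n\varphi-m\kappa=(n-3m)\,\mathfrak m+m\,\mathfrak l .$$

Now let $r=k/m\geq-2/5$ be in lowest terms with $m>0$, and put $n=k+3m$. Then $m$ and $n$ are coprime, and $m/n\leq5/13$. Since $\cos(5\pi/13)>0.354>\sqrt{1/8}$, we have $\pi m/n<\eta_0$. Only finitely many such $r$ have $n<\pi/\xi_0$. For all the others, $(\pi/n,\pi m/n)$ is admissible, and the result follows from Theorem~\ref{thm:poincare} and Proposition~\ref{prop:N}(2).
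\end{proof}

\section{Appendix: calculations}

We write $\hat u_j=u_j+cJ$. Expanding $\langle Uz,z\rangle$ by means of~\eqref{eq:U} gives
$$f=\frac2c\sum_{i}\big(|z_i|^2+\Re(e^{-i\alpha}P_i)\big)+2\Re\big(e^{i\beta}P_0+e^{-i\beta}P_1+gP_2\big).$$
The first term is $a$-invariant, and $P_i\circ a=P_{i-1}$. Since $u_0=f\circ a-f$ and $u_1=f\circ a^{-1}-f$, we get
\begin{equation}\label{eq:uhat}
\begin{aligned}
\hat u_0&=-2\Re\big(2e^{i\beta}P_0+e^{-i\beta}P_1+(2e^{-i\beta}+e^{i\beta})P_2\big),\\
\hat u_1&=-2\Re\big(e^{i\beta}P_0+2e^{-i\beta}P_1+(2e^{i\beta}+e^{-i\beta})P_2\big).
\end{aligned}
\end{equation}

The map $z\mapsto(\bar z_1,\bar z_0,\bar z_2)$ preserves $J$ and inverts $a$. It conjugates $\iota_0$ for the parameter $\beta$ to $\iota_1$ for the parameter $-\beta$. So it exchanges $u_j$ with $u_{1-j}$ and, for $\xi=0$, it exchanges $\Theta$ with $1-\Theta$. \emph{We allow both signs of $\beta$ below}, so that statements centered at $j=1$ follow from those centered at $j=0$.

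\subsection{Proof of Proposition~\ref{prop:identity}}\label{sec:id}

Since $\widehat G$ is transitive on edges, it is enough to prove that $\hat u_1+\hat u_{-1}-\hat u_0=3c|z_0|^2$. Put $R_0=\theta d_1\bar d_2$, $R_1=\theta z_0\bar d_1$ and $R_2=\theta d_2\bar z_0$. Then
$$P_0=R_0-\bar R_1-\bar R_2+e^{-i\alpha}|z_0|^2,\quad P_1=R_2-e^{i\alpha}|z_0|^2,\quad P_2=R_1-e^{i\alpha}|z_0|^2 .$$
The reflection $\iota$ sends $(R_0,R_1,R_2)$ to $(R_0,\bar\varepsilon R_2,\varepsilon R_1)$. Therefore
\begin{align*}
\hat u_0&=c|z_0|^2-2\Re(2e^{i\beta}R_0+e^{i\beta}R_1-e^{-i\beta}R_2),\\
\hat u_1&=2c|z_0|^2-2\Re(e^{i\beta}R_0+2e^{i\beta}R_1+e^{-i\beta}R_2),\\
\hat u_{-1}&=2c|z_0|^2-2\Re(e^{i\beta}R_0-e^{i\beta}R_1-2e^{-i\beta}R_2),
\end{align*}
and the identity follows.\qed

\subsection{Faces at distance $4$, $5$ and $6$}\label{sec:near}

We assume that $\xi=0$, so that~\eqref{eq:arc} holds. By symmetry, it is enough to show that the following three forms are positive definite. Their expressions come from Proposition~\ref{prop:identity}.
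\begin{align*}
\hat u_{-2}+\hat u_2&=3c\big(|\ell_{-1}|^2+|\ell_0|^2+|\ell_1|^2\big)-\hat u_0,\\
\hat u_{-2}+\hat u_3&=3c\big(|\ell_{-1}|^2+|\ell_0|^2+|\ell_1|^2+|\ell_2|^2\big)-\hat u_0-\hat u_1,\\
\hat u_{-3}+\hat u_3&=3c\big(|\ell_{-2}|^2+|\ell_{-1}|^2+|\ell_1|^2+|\ell_2|^2\big)-2\hat u_0 .
\end{align*}
Since $|\ell_{-1}|=|z_1\circ\iota_0|$ and $|\ell_2|=|z_0\circ\iota_1|$, we may take
$$\ell_{-1}=z_2+ge^{i\beta}\theta^2z_0,\qquad \ell_2=z_2+ge^{i\beta}\bar\theta^2z_1 .$$

The first and third forms are $\iota$-invariant, so we may restrict them to the vectors fixed by $\iota$. For these vectors $z_0$ is real, $d_2=\varepsilon\bar d_1$, and $z_1=\theta e^{i\beta}\zeta$ with $\zeta\in\C$ arbitrary. We find
$$\hat u_0=4\Re(e^{i(\alpha+\beta)}\zeta^2)+4z_0\Re\zeta+cz_0^2,$$
$$|\ell_{\pm1}|=|\zeta|,\qquad |\ell_{\pm2}|=|\bar\zeta-ge^{i\beta}\zeta+ge^{i\alpha}z_0| .$$

\smallskip\noindent\emph{Distance $4$.}
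The form is at least $(6c-4)|\zeta|^2-4|z_0||\zeta|+2cz_0^2$. This is positive definite because $c>1$.

\smallskip\noindent\emph{Distance $5$.}
Put $x_0=\bar\theta z_0$, $x_1=\theta z_1$ and $x_2=e^{-i\beta}(\ell_{-1}+\ell_2)$. Then~\eqref{eq:uhat} gives
\begin{multline*}
\tfrac{2}{3c}(\hat u_{-2}+\hat u_3)=\big|x_2+c^{-1}(x_0+x_1)\big|^2\\
+|x_0|^2+|x_1|^2+g^2|e^{i\alpha}x_0-e^{-i\alpha}x_1|^2-c^{-2}|x_0+x_1|^2 .
\end{multline*}
The second line is a form in $(x_0,x_1)$ with diagonal entries $1+g^2-c^{-2}$ and determinant $2(g^2-c^{-2})$. Both are positive because $g^2c^2=X>1$.

\smallskip\noindent\emph{Distance $6$.}
Half of the form is $A|\zeta|^2-\Re(\Xi\zeta^2)+z_0\Re(\Upsilon\zeta)+A'z_0^2$, where
$$A=3c(2+g^2),\qquad A'=c(3g^2-1),$$
$$\Xi=(6cg+4e^{i\alpha})e^{i\beta},\qquad\Upsilon=6cg(e^{i\alpha}-ge^{i(\beta-\alpha)})-4 .$$
We have $A^2-|\Xi|^2=9c^2g^4+12c^2-16>0$. So the form is positive definite if and only if
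$$4A'(A^2-|\Xi|^2)-A|\Upsilon|^2-\Re(\overline\Xi\Upsilon^2)>0 .$$
We expand this using $\cos\alpha=c/(2g)$, $\cos\beta=g/2$ and $X=g^2c^2$. The left hand side becomes
$$4\big(cZ+2Z'\cos(\alpha-\beta)\big),\qquad Z=9Xg^2-16,\quad Z'=9X(c^2-2)+8 .$$
Write $X=2+s$. By~\eqref{eq:arc}, $Z'=\frac54+\frac{63}2s+\frac94s^2>0$. Also $Z\geq28/5$, because $5X^3-3Q=1-6s+27s^2+5s^3>0$.

Since $g\geq1$, we have $|\beta|\leq\pi/3$, so $\cos(\alpha-\beta)\geq-\sin(|\alpha|-\pi/6)$. From~\eqref{eq:arc} and the identity $64X^3-Q^2=(9-X)^3(X-1)$, we get
$$\frac{d|\alpha|}{dX}=-\frac1{2X}\sqrt{\frac{9-X}{X-1}} .$$
So $|\alpha|$ is a decreasing convex function of $X$. It equals $\pi/6$ at $X=3$, which settles the range $X\geq3$.

At $X=2$ we have $|\alpha|=\arccos\frac{13}{16\sqrt2}<\pi/6+0.44$. For $0\leq s\leq1$, convexity then gives $\cos(\alpha-\beta)\geq-0.44(1-s)$. The function $c$ is concave in $X$, so $c\geq1.27+0.45s$ on the same interval. Hence
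\begin{align*}
cZ+2Z'\cos(\alpha-\beta)&\geq5.6\,(1.27+0.45s)-0.88\,(1-s)Z'\\
&\geq6-24.1s+25.7s^2 .
\end{align*}
The last polynomial has negative discriminant, so it is positive.\qed

\subsection{The height of $B_0$}\label{sec:height}

We again assume that $\xi=0$, and we prove that $p\notin B_0$ and $\Theta^2\leq12$ on $B_0$.

Both $\iota_0$ and $\iota_1$ fix $p$, so $\iota$ fixes $p$ and $a^{-1}p\neq p$. We can therefore choose coordinates $(x,y,w)$ in which $\iota$ is complex conjugation, $J=|w|^2-2\Re(x\bar y)$, $p=(1,0,0)$ and $a^{-1}p=(0,1,0)$. We can also arrange that a unit multiple $a_*$ of $a$ sends the second basis vector to the first. Since $a_*$ is unitary and has trace $0$,
$$a_*=\begin{pmatrix}e^{i\psi}&1&-e^{i\psi}\bar\omega\\1&0&0\\\omega&0&-e^{i\psi}\end{pmatrix},\qquad|\omega|^2=2k,\quad k=\cos\psi .$$
The condition $\tr(a_*\bar a_*)=\tr V=3$ reads $\Re(e^{-i\psi}\omega^2)=1/2$. In particular $\omega\neq0$. Put
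$$\mu=-\frac{2\Im(e^{-i\psi}\omega)}{|\omega|},\qquad\nu=-\frac{2\Im\omega}{|\omega|},\qquad\sigma=\frac{2\sin\psi}{|\omega|},\qquad\chi=\Im(e^{-i\psi}\omega^2).$$
These satisfy
$$\mu^2+\nu^2=3,\qquad\rho:=\mu\nu=2k-\frac1{2k},$$
$$\sigma\omega=\mu-\nu e^{i\psi},\qquad\chi\sin\psi=k\big(\tfrac32-\mu^2\big).$$

The matrix $U_*=a_*\bar a_*^{-1}$ is a unit multiple of $U$. It fixes $y$ and acts by
$$x\mapsto x+e^{i\psi}\big(i|\omega|\mu w+(\tfrac32+i\chi)y\big),\qquad w\mapsto e^{2i\psi}w-ie^{i\psi}|\omega|\mu y .$$
Its trace is $2+e^{2i\psi}$, so $X=1+8k^2$ and $k^2\geq1/8$. The function $\frac23|\omega|(\sigma x-\mu w)/y$ satisfies~\eqref{eq:Phi}. So in the chart $y=1$,
\begin{equation}\label{eq:theta}
\Theta=\tfrac23|\omega|\,(\sigma\Im x-\mu\Im w).
\end{equation}
Modulo multiples of $J$, we have
$$-\Re\big(\overline{\tr U_*}\,\langle U_*z,z\rangle\big)=k\big(3|y|^2+|\sigma w-\mu y|^2\big),$$
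and the left hand side is a positive multiple of $f$. Hence $u_0$ is a positive multiple of
$$3|x|^2+|\sigma w+\nu x|^2-3|y|^2-|\sigma w-\mu y|^2 .$$
In particular $p\notin B_0$, and we may set $y=1$ on $B_0$.

Let $s=4k+1/(2k)$. Then $\sigma^2=s-3\rho$ and $s^2=9+s\rho+2\rho^2$. Adding $sJ\leq0$ to the inequality that defines $B_0$ gives
\begin{equation}\label{eq:ell}
(3+\nu^2)|x|^2+2\nu\sigma\Re(x\bar w)+s|w|^2+2\Re(\mu\sigma w-sx)\leq3+\mu^2 .
\end{equation}
The quadratic part has matrix $R=\left(\begin{smallmatrix}3+\nu^2&\nu\sigma\\\nu\sigma&s\end{smallmatrix}\right)$, with determinant $3(s+\rho\nu^2)$. This is positive, because $0\leq\nu^2\leq3$ and $s+3\rho=10k-1/k>0$. For the vectors $e_1=(-s,\mu\sigma)$ and $e_2=(\sigma,-\mu)$, the relations above give
$$e_1R^{-1}e_1^T=3+\mu^2,\qquad e_2R^{-1}e_2^T=\frac{3+\mu^2-\rho^2}{s+\rho\nu^2}.$$
Minimizing the left hand side of~\eqref{eq:ell} over $(\Re x,\Re w)$, we see that the vector $v=(\Im x,\Im w)$ satisfies $vRv^T\leq2(3+\mu^2)$. The Cauchy--Schwarz inequality and~\eqref{eq:theta} then give
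$$\Theta^2\leq\frac{16k}9\cdot\frac{(3+\mu^2)(3+\mu^2-\rho^2)}{s+\rho\nu^2}.$$

Suppose first that $k\geq1/2$. Then $\rho\geq0$, $s\geq3$ and $6k=s+\rho$. Moreover $\nu^2\geq\rho^2/3$, so $3+\mu^2-\rho^2\leq6-\frac43\rho^2$. Therefore
$$\Theta^2\leq\frac{32}3\Big(1+\frac\rho3\Big)\Big(1-\frac{2\rho^2}9\Big)\leq\frac{32}3\Big(1+\frac\rho3-\frac{2\rho^2}9\Big)\leq\frac{32}3\cdot\frac98=12 .$$

Suppose now that $1/8\leq k^2\leq1/4$. Since $(3+\mu^2)^2\leq9(1+\mu^2)$ for $0\leq\mu^2\leq3$, we have
$$\Theta^2\leq\frac{16k\,(1+\mu^2)}{s+\rho(3-\mu^2)} .$$
For fixed $k$, the right hand side is monotone in $\mu^2\in[0,3]$. At $\mu^2=0$ it equals $16/(10-k^{-2})\leq8$, and at $\mu^2=3$ it equals $64k/s\leq32/3$. So $\Theta^2\leq12$ in all cases. This completes the proof of Proposition~\ref{prop:sep}.\qed

\begin{thebibliography}{99}

\bibitem{Ac16} M. Acosta, \emph{Spherical CR Dehn surgeries}, Pacific J. Math. 284 (2016), 257--282.

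\bibitem{Ac19} M. Acosta, \emph{Spherical CR uniformization of Dehn surgeries of the Whitehead link complement}, Geom. Topol. 23 (2019), 2593--2664.

\bibitem{Ba} T. Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J. Differential Geom. 1 (1967), 245--256.

\bibitem{De15} M. Deraux, \emph{On spherical CR uniformization of 3-manifolds}, Exp. Math. 24 (2015), 355--370.

\bibitem{De16} M. Deraux, \emph{A 1-parameter family of spherical CR uniformizations of the figure eight knot complement}, Geom. Topol. 20 (2016), 3571--3621.

\bibitem{DF} M. Deraux and E. Falbel, \emph{Complex hyperbolic geometry of the figure eight knot}, Geom. Topol. 19 (2015), 237--293.

\bibitem{EP} D. B. A. Epstein and R. C. Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{Go} W. M. Goldman, \emph{Complex hyperbolic geometry}, Oxford University Press, 1999.

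\bibitem{JWX} Y. Jiang, J. Wang and B. Xie, \emph{A uniformizable spherical CR structure on a two-cusped hyperbolic 3-manifold}, Algebr. Geom. Topol. 23 (2023), 4143--4184.

\bibitem{MX21} J. Ma and B. Xie, \emph{Spherical CR uniformization of the magic 3-manifold}, arXiv:2106.06668.

\bibitem{MX26} J. Ma and B. Xie, \emph{Spherical CR uniformizations of a sequence of hyperbolic 3-manifolds}, arXiv:2608.11571.

\bibitem{PW} J. R. Parker and P. Will, \emph{A complex hyperbolic Riley slice}, Geom. Topol. 21 (2017), 3391--3451.

\bibitem{QA} J. Quijas-Aceves, \emph{Spherical CR uniformization for 7 links}, arXiv:2611.30797.

\bibitem{Ro} D. Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

\bibitem{Sc01} R. E. Schwartz, \emph{Degenerating the complex hyperbolic ideal triangle groups}, Acta Math. 186 (2001), 105--154.

\bibitem{Sc07} R. E. Schwartz, \emph{Spherical CR geometry and Dehn surgery}, Annals of Mathematics Studies 165, Princeton University Press, 2007.

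\bibitem{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Wi} P. Will, \emph{Bending Fuchsian representations of fundamental groups of cusped surfaces in PU(2,1)}, J. Differential Geom. 90 (2012), 473--520.

\end{thebibliography}

\end{document}
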